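\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Scale, Data, and Content Creation\\ on Social Media Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much market size compensates an advertising-funded platform for not observing its users' types. Creators and viewers have private types of any dimension, preferences need not be quasi-linear, and no money changes hands. Suppose types have thin tails and creators' willingness to work is proportional to their audience. Then an uninformed platform with $K$ times the viewers and $L$ times the creators can implement an enlarged copy of every allocation available to a fully informed one, provided $4/K+1/L<1$. First-come-first-served menus suffice. The frontier is exact: on its other side, the uninformed platform may attract no viewers at all. We obtain the worst-case profit ratio for every elasticity of creator effort. With payments and log-concave types, network effects are no longer needed. Given $N$ candidates for $n$ seats, the platform can reproduce any full-information distribution of outcomes and collect its entire surplus whenever $\frac1{n+1}+\dots+\frac1N\ge1$. This condition is also exact and independent of dimension.
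\end{abstract}

\section{Introduction}

A social media platform runs an economy with little money in it. Creators are paid largely in exposure, and viewers pay by watching advertisements. To run this economy well, the platform would like to know what each creator can make and what each viewer wants to see. An established platform therefore has two advantages over an entrant: more users, and more data about each of them. How much of the first makes up for a lack of the second?

Chen, Li and Preuss (2026), henceforth CLP, explain why the answer could be discouraging. In their model, attention induces effort and effort attracts attention. Information rents weaken both links, and the resulting losses reinforce each other until whole categories of content can disappear. CLP find the optimal algorithm when types are scalar, the cost of attention is linear and small, and creators value all viewers equally. Beyond these assumptions they provide numerical examples under complete information. A general formula seems out of reach, since even one-sided multidimensional screening with money rarely has one.

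This paper finds the exact worst-case cost of private information without solving for the optimal algorithm. We allow any number of private dimensions on both sides, correlation across dimensions, convex attention costs and hard time limits, complementarities within a feed, and creators who care about who watches them. Advertising loads must be nonnegative. The benchmark is a platform that observes every type and faces only participation constraints.

Our main result is an \emph{exchange rate between scale and data}. Suppose that multiplying a creator's audience by $k$ makes him willing to supply $k^\eta$ times the quality, and that types have thin tails. An uninformed platform with $K$ times the viewers and $L$ times the creators outperforms the informed benchmark whenever
\begin{equation}\label{eq:frontier}
\frac{C_\eta}{K^{\eta}}+\frac1L<1,\qquad C_\eta\equiv\frac{(1+\eta)^{1+\eta}}{\eta^{\eta}} .
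\end{equation}
It can implement a copy of any informed allocation, with higher quality, larger audiences, and more advertising revenue. If the inequality is strictly reversed, there is an environment in which the informed platform is profitable and the larger uninformed one has no viewers. For $\eta=1$ the condition reads $4/K+1/L<1$. Private information then multiplies a platform's critical mass by at most five, and no smaller constant works.

The argument turns network effects against the screening problem. Regard the informed allocation as a stock of \emph{seats}, each a contract for a creator or a feed for a viewer, and let users claim seats in order of arrival. The attractive seats go first. The difficulty lies with the last ones, which only rare types accept, and filling them can take an infinite population. A larger audience removes this difficulty. It makes contracts more attractive, and part of that gain can be passed to viewers as quality. Every user then acts as if her type were higher by a fixed percentage. With thin tails this makes rare types so much more common that all seats are filled by a bounded population.

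Money can take the place of network effects. When payments are possible and types are log-concave, we auction the seats and price the options attached to them by optimal transport. If $1/(n+1)+\dots+1/N\ge1$, then $N$ candidates for $n$ seats suffice to reproduce the outcome distribution of any full-information rule and collect all of its surplus. This number is already necessary when selling identical objects. Additional dimensions, complementarities and allocative externalities thus require no additional candidates.

\paragraph{Contribution to Literature}
We build on CLP and on the study of advertising-funded media that begins with Anderson and Coate (2005). Gomes and Pavan (2016) and Ichihashi, Jeon and Kim (2026) also characterize optimal platform mechanisms, using quasi-linear payoffs and scalar types. We give up a description of the optimum and obtain a sharp guarantee in a much larger class of environments.

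Comparing market size with mechanism design goes back to Bulow and Klemperer (1996). Eden et al.\ (2017) and Beyhaghi and Weinberg (2019) extend the comparison to several goods. Closest to our payment result, Beyhaghi et al.\ (2025) obtain bounds independent of the number of goods for additive bidders with independent, strongly regular values. With monotone hazard rates, they show that a bundle auction with four bidders earns the first-best welfare of one. Huang (2026) shows that two bidders match the optimal revenue from one under regularity, and Babaioff, Feng and Luo (2026) sharpen the multi-unit bounds. The auctions in these papers use no prior, while our mechanisms do. In exchange, our main theorem needs no transfers, and both of our theorems allow correlated dimensions, non-additive preferences and endogenous production.

First-come-first-served assignment is serial dictatorship (Abdulkadiro\u{g}lu and S\"onmez, 1998). Caragiannis et al.\ (2016) analyze it with augmented capacities in a metric assignment problem. The sum that bounds our waiting times is akin to the one in Berbeglia and Joret's (2020) analysis of revenue-ordered assortments; Gallego and Berbeglia (2021) compare such assortments with a clairvoyant seller. Our tail condition is the multivariate increasing failure rate average property from reliability theory, and its basic properties are due to Block and Savits (1976, 1980) and Savits (1985). The payment result uses the surrogate types of Hartline, Kleinberg and Malekian (2011) and Bei and Huang (2011), and applies Pr\'ekopa's theorem to demand regions as in Caplin and Nalebuff (1991).

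\paragraph{Organization}
Section~\ref{sec:model} presents the model. Section~\ref{sec:inc} shows how to implement informed allocations without observing types. Section~\ref{sec:value} derives the exact frontier. Section~\ref{sec:money} introduces payments, and Section~\ref{sec:conclusion} concludes. All proofs are in the Appendix.

\section{Model}\label{sec:model}

\subsection{Environment}

There is a continuum of creators (he) and viewers (she). Each user has a type in a nonnegative orthant of arbitrary finite dimension.

\paragraph{Content Production}
Creators belong to finitely many categories $i$. Category $i$ has mass $\alpha_i$ and type distribution $F_i$. A creator makes at most one piece of content. A \emph{contract} $\omega=(i,q,X)$ specifies its quality vector $q\in\R^d_+$ and the attention $X=(X_j)_j$ that it receives from each viewer segment $j$. Type $\theta$ obtains $U_i(\theta;q,X)$.

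\paragraph{Content Consumption}
Viewers belong to finitely many segments $j$. Segment $j$ has mass $\beta_j$ and type distribution $G_j$. A \emph{feed} $f$ is a finite measure on pairs $(\omega,\tau)$, where $\omega$ describes a piece and $\tau\ge0$ is the time spent on it. Type $v$ obtains $W_j(v;f,a)$ from feed $f$ with advertising load $a\ge0$. This payoff depends on the pieces only through their categories, qualities and watch times. We write $f^\lambda$ for $f$ with all qualities multiplied by $\lambda$.

\paragraph{Sponsored Advertising}
Each unit of advertising earns the platform one unit of revenue. There are no other payments until Section~\ref{sec:money}.

\paragraph{Information Structure}
The platform knows the distributions and observes categories, segments and quality. Types are private.

\medskip
An \emph{option} is a contract or a pair $(f,a)$. Payoffs are Borel functions with values in $[-\infty,\infty)$, and staying out yields zero. A type \emph{accepts} an option if its payoff is nonnegative. We restrict only which options are accepted. Users may rank the accepted options in any way.

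\begin{assumption}[Vertical Types]\label{as:types}
If a type accepts an option, so does every coordinatewise higher type. Moreover, for every $\lambda>0$:
\begin{itemize}
\item if $\theta$ accepts $(q,X)$, then $\lambda\theta$ accepts $(\lambda q,X)$;
\item if $\lambda v$ accepts $(f,a)$, then $v$ accepts $(f^\lambda,a)$.
\end{itemize}
\end{assumption}

\begin{assumption}[Returns to Reach]\label{as:reach}
There is $\eta>0$ such that a creator who accepts $(q,X)$ also accepts $(k^\eta q,kX)$ for every $k\ge1$.
\end{assumption}

A Borel set $B$ of types is \emph{upper} if it contains every type above one of its members. Let $B/\lambda\equiv\{t:\lambda t\in B\}$.

\begin{assumption}[Thin Tails]\label{as:tails}
Each type distribution $G\in\{F_i,G_j\}$ satisfies
$G(B/\lambda)\ge G(B)^{1/\lambda}$ for every upper set $B$ and every $\lambda>1$.
\end{assumption}

\subsection{Algorithm Design Problem}

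A platform of \emph{size} $(K,L)$ has viewer masses $K\beta_j$ and creator masses $L\alpha_i$. A \emph{plan} specifies measures $\pi_i$ and $\pi_j$ on type--option pairs. Their type marginals are at most $L\alpha_iF_i$ and $K\beta_jG_j$, and almost every assigned option is accepted by the type that receives it. The \emph{library} $\mu$ is the contract marginal of $\sum_i\pi_i$. A plan must satisfy two feasibility conditions. For almost every assigned feed $f$, every segment $j$, and every Borel set $E$ of contracts,
\begin{align}
f(E\times\R_+)&\le\mu(E),\label{eq:supply}\\
\int_E X_j\dd\mu&=\int\Big(\int_{E\times\R_+}\tau\dd f\Big)\dd\pi_j .\label{eq:attention}
\end{align}
Feeds thus contain only pieces that exist, and creators receive the attention they were promised. Profit is $\sum_j\int a\dd\pi_j$. Its supremum over all plans is the complete-information profit $\Pi^C(K,L)$. We abbreviate $\Pi^C\equiv\Pi^C(1,1)$.

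An uninformed platform must let users choose. An \emph{algorithm} shows each user a menu of options, drawn from a lottery that depends only on the user's category or segment. The user picks a best option or stays out, with ties broken as the platform wishes. Equivalently, the platform draws an incentive compatible and individually rational direct mechanism for each user. A plan is \emph{implementable} if it is generated by these choices. The supremum of profit over implementable plans is $\Pi^I(K,L)$.

\subsection{Model Discussion}

The baseline model of CLP is the case of scalar types and quality, with
\[
U_i=u\Big(\sum_jX_j\Big)-\frac q\theta,\qquad
W_j=\int\big(vq\,\mathbf 1\{i=j\}-c\big)\dd f-ca ,
\]
and with $W_j=-\infty$ unless all watch times equal one. Their direct mechanisms are the algorithms that do not randomize over menus. Assumption~\ref{as:types} holds, and their hazard rate conditions imply Assumption~\ref{as:tails} by Lemma~\ref{lem:tails} below. Assumption~\ref{as:reach} holds if the elasticity of $u$ is at least $\eta$.

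The four extensions that CLP study numerically are covered simultaneously: cross-category values, audience-specific weights for creators, convex attention costs, and a binding constraint $a\ge0$. So are multidimensional specifications such as
\[
U_i=u\Big(\sum_j\delta_{ij}X_j\Big)-\sum_{h=1}^d\frac{q_h}{\theta_h},\qquad
W_j=V\Big(v_1\!\int q_1\dd f,\dots,v_d\!\int q_d\dd f\Big)-C\Big(\int\tau\dd f+a\Big).
\]
Here $V$ is any increasing function, and $C$ is any cost function, possibly infinite beyond a time limit.

\section{Incomplete Information}\label{sec:inc}

\subsection{Simplifying the Design Problem}

We first treat one group of users in isolation. The only relevant feature of its type distribution is how quickly upper sets grow when types are scaled up.

\begin{definition}[Recruitment Multiplier]
For a type distribution $G$ and $\lambda>1$, let
\[
\psi_\lambda(s)\equiv\inf\{G(B/\lambda):B\text{ upper},\ G(B)\ge s\},\qquad
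M(G,\lambda)\equiv\int_0^1\frac{\dd s}{\psi_\lambda(s)} .
\]
\end{definition}

\begin{lemma}[Type Distributions]\label{lem:tails}\
\begin{enumerate}
\item[(i)] If $G$ has thin tails, then $M(G,\lambda)\le\lambda/(\lambda-1)$. Tails are thin if the coordinates are independent and each is constant or has an increasing hazard rate. They are also thin if $G$ has a log-concave density. The property is preserved by nondecreasing maps that are homogeneous of degree one.
\item[(ii)] If $G$ is a mixture of thin-tailed distributions, each with weight at least $p$, then $M(G,\lambda)\le\lambda/(\lambda-1)+\ln(1/p)$.
\item[(iii)] If the logarithms of the coordinates are jointly normal with variances at most $\sigma^2$, then $M(G,\lambda)$ is bounded by a finite constant depending only on $(\ln\lambda)/\sigma$.
\end{enumerate}
\end{lemma}

The sufficient conditions in part (i) are known from reliability theory. They include nonnegative factor models and truncated normal distributions with any covariance matrix. None of the three bounds depends on dimension.

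The next lemma shows that $M$ is the population needed to dispense with incentive constraints.

\begin{lemma}[Filling Seats]\label{lem:seats}
Let $\pi$ be a measure on type--option pairs whose type marginal is at most $G$. Let each option $o$ have an upper set $A_o$, with $t\in A_o$ for $\pi$-almost every $(t,o)$. Suppose that type $t$ accepts $o$ whenever $\lambda t\in A_o$. If $1<\lambda'<\lambda$ and $N>M(G,\lambda')$, there is a lottery over finite menus under which a mass $N$ of users, with types distributed as $G$, chooses exactly the option marginal of $\pi$.
\end{lemma}

To see the idea, post all the seats and let users arrive in random order. Suppose a mass $s$ of seats is still open. Their intended occupants make up a mass $s$ of types, so the next user accepts some open seat with probability at least $\psi_\lambda(s)$. Which seat she takes does not matter, because all of them must be filled eventually. The population used is at most $\int_0^1\dd s/\psi_\lambda(s)$. Without a boost to types the bound would be $\int_0^1\dd s/s=\infty$. With a boost and thin tails it is at most $\int_0^1s^{-1/\lambda}\dd s=\lambda/(\lambda-1)$.

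\subsection{Implementation}

It remains to finance the boost on both sides. The \emph{$(k,\lambda)$-enlargement} of a plan is the following allocation of options. Each contract $(i,q,X)$ is replaced by $(i,\lambda q,kX)$, both in the library and inside feeds. The mass of creators on each contract stays the same. The mass of viewers on each feed is multiplied by $k$, with watch times and advertising loads unchanged. Conditions \eqref{eq:supply} and \eqref{eq:attention} continue to hold, and profit is multiplied by $k$.

\begin{proposition}[Implementation of Informed Plans]\label{prop:impl}
Suppose Assumption~\ref{as:types} holds. Fix a plan of size $(1,1)$ and numbers $k,r>1$. Suppose that, for each contract $(q,X)$ in the plan, every type that accepts it also accepts $(rq,kX)$. If there are $\lambda_v,\lambda_c>1$ with
\begin{equation}\label{eq:impl}
\lambda_v\lambda_c<r,\qquad K>k\max_jM(G_j,\lambda_v),\qquad L>\max_iM(F_i,\lambda_c),
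\end{equation}
then for some $\lambda>1$ the $(k,\lambda)$-enlargement of the plan is implementable at size $(K,L)$.
\end{proposition}

The larger audience raises creators' willingness to supply quality by the factor $r$. The platform asks for only $\lambda$ times the quality. Viewers then act as if their types were multiplied by $\lambda$, and creators as if theirs were multiplied by $r/\lambda$. Information rents on both sides are paid in kind, out of the network effect.

The proposition applies to every plan, including one that maximizes viewer surplus. Its variety of content and its pattern of attention subsidies are reproduced exactly, although seats may be held by different types. It also applies without Assumption~\ref{as:reach}. In the CLP model, let $u$ be continuously differentiable with $u(0)=0$ and $u'>0$. Audiences at size $(1,1)$ are at most $\beta=\sum_j\beta_j$, so we may take $r=\inf_{0<x\le\beta}u(kx)/u(x)>1$. A finite expansion therefore suffices at every attention cost.

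\section{The Value of Data}\label{sec:value}

Optimizing \eqref{eq:impl} gives our main result. No other algorithm has a better guarantee.

\begin{theorem}[Scale and Data]\label{thm:main}
Fix $\eta>0$ and $K,L\ge1$, and consider all environments that satisfy Assumptions~\ref{as:types}--\ref{as:tails} with this $\eta$.
\begin{enumerate}
\item[(i)] Suppose $C_\eta/K^\eta+1/L<1$. Let $k^*$ be the largest solution of
\begin{equation}\label{eq:kstar}
\Big(1-\frac1L\Big)\Big(1-\frac kK\Big)k^\eta=1 .
\end{equation}
Then $k^*>\max\{1,\eta K/(1+\eta)\}$. For all $k<k^*$ sufficiently close to $k^*$, every plan of size $(1,1)$ has a $(k,\lambda)$-enlargement with $\lambda>1$ that is implementable at size $(K,L)$. Hence
\[
\Pi^I(K,L)\ \ge\ k^*\,\Pi^C .
\]
The constant $k^*$ cannot be increased.
\item[(ii)] Suppose $C_\eta/K^\eta+1/L>1$. Then there is an environment with $\Pi^C>0$ in which no implementable plan of size $(K,L)$ has a positive mass of viewers. In particular, $\Pi^I(K,L)=0$.
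\end{enumerate}
\end{theorem}

For $\eta=1$, the worst-case ratio $\Pi^I(K,L)/\Pi^C$ is
\[
\frac K2\left(1+\sqrt{1-\frac{4L}{K(L-1)}}\right)\quad\text{if }\ \frac4K+\frac1L<1,
\qquad\text{and}\qquad 0\quad\text{if }\ \frac4K+\frac1L>1 .
\]
The guarantee jumps from zero to $K/2$ at the frontier. At equal size, no fraction of the informed profit can be guaranteed. This is why we measure the value of data in users.

The worst case has exponential types and users who take the least demanding option they accept. Creators need attention from several viewer segments, and viewers need a library with a full range of qualities. These preferences are extreme, and in a particular environment a smaller expansion may suffice. The example has only one uncertain coordinate per user, so additional dimensions of private information never worsen the guarantee.

\paragraph{Critical Mass}
Define $s^C\equiv\inf\{s>0:\Pi^C(s,s)>0\}$, and define $s^I$ in the same way using $\Pi^I$.

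\begin{corollary}\label{cor:mass}
Let $s_\eta$ solve $C_\eta/s^\eta+1/s=1$. Under Assumptions~\ref{as:types}--\ref{as:tails}, $s^I\le s_\eta\,s^C$, and no smaller constant works. In particular, $s_1=5$ and $s_{1/2}\approx8.63$.
\end{corollary}

CLP point out that private information can drive content with a small audience off the platform. The corollary limits this effect to a bounded range of market sizes.

\paragraph{The Role of Network Effects}
Network effects amplify informational losses at a given size, but they are also what makes the frontier finite. If we set $\eta=0$ in the proof of part (ii), we obtain a single environment with $\Pi^C>0$ and $\Pi^I(K,L)=0$ for all $K$ and $L$.

\paragraph{Hidden Categories}
Suppose each observed group mixes thin-tailed classes that the platform cannot tell apart, each with population share at least $p$. For example, a viewer's favorite topic may be private. Apply Proposition~\ref{prop:impl} and Lemma~\ref{lem:tails}(ii) with $\lambda_v=\lambda_c=2$. Every informed plan has an implementable enlargement once
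\[
L>2+\ln(1/p)\qquad\text{and}\qquad K>4^{1/\eta}\big(2+\ln(1/p)\big).
\]
With equally sized classes, the required expansion grows only logarithmically in their number.

\section{Platform Payments}\label{sec:money}

We now allow payments in both directions and take payoffs to be linear in types. We drop Assumptions~\ref{as:types}--\ref{as:tails} and work with finitely many users.

There are finitely many groups $g$, such as creator categories and viewer segments. Group $g$ has $n_g$ seats. Types are independent across users, and those in group $g$ have a log-concave density on a Euclidean space of any dimension. An outcome $o$, taken from a standard Borel space, describes everything that is produced and consumed. The holder of seat $l$ with type $t$ obtains
\[
t\cdot y_l(o)+b_l(o)
\]
minus her payment, where $y_l$ and $b_l$ are bounded and measurable. A user without a seat has gross payoff zero. Since $t$ may list a value for each bundle, this form includes arbitrary combinatorial valuations.

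A \emph{rule} maps the types of the seat holders to a lottery over outcomes. It need not be efficient or incentive compatible. Its \emph{surplus} is the expected sum of gross payoffs when each seat is held by one randomly drawn user. An informed platform can collect this amount. An uninformed platform instead faces $N_g$ candidates in each group $g$.

\begin{theorem}[Scale and Data with Payments]\label{thm:money}
Suppose that
\begin{equation}\label{eq:harmonic}
\frac1{n_g+1}+\frac1{n_g+2}+\dots+\frac1{N_g}\ \ge\ 1\qquad\text{for every group }g .
\end{equation}
Then for every rule there is a Bayesian incentive compatible and interim individually rational mechanism that fills all seats, induces the same distribution of outcomes as the rule, and collects expected payments at least equal to its surplus. If \eqref{eq:harmonic} fails, this conclusion fails in some environment with scalar types.
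\end{theorem}

Four candidates suffice for one seat, and $\lceil e(n+1)\rceil$ suffice for $n$ seats. Because the distribution of outcomes is unchanged, so is any cost or advertising revenue that depends on the outcome. The uninformed platform therefore earns at least the informed profit.

The proof treats an entire product line as a single good. Let $G$ have a log-concave density, and let $D$ be the interior of its support. Let $\nu$ be a compactly supported distribution of product vectors $y$. For $s\in(0,1]$, define
\[
\Omega(s)\equiv\sup\big\{\E[t\cdot y]:\ t\sim G,\ \ y\sim s\nu+(1-s)\delta_0\big\},
\]
where the supremum is over joint distributions. This is the largest value obtainable by supplying the product line to a fraction $s$ of users.

\begin{lemma}[Demand for a Product Line]\label{lem:demand}
For each $s\in(0,1)$ there is a convex Lipschitz function $\phi_s$ on $D$, with minimum zero, whose gradient maps $G$ to $s\nu+(1-s)\delta_0$. Define
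\[
p_s(y)\equiv\sup_{t\in D}\{t\cdot y-\phi_s(t)\},\qquad P(s)\equiv\int p_s\dd\nu,\qquad w(x)\equiv e^x\Omega(e^{-x}).
\]
\begin{enumerate}
\item[(i)] For every $t\in D$, $\phi_s(t)$ is nondecreasing in $s$.
\item[(ii)] The function $w$ is continuous, nondecreasing and concave on $[0,\infty)$, and $P(e^{-x})=w(x)-w'(x)$ for almost every $x$.
\end{enumerate}
\end{lemma}

Here $p_s$ is a market-clearing price list, $\phi_s$ is indirect utility, and $P(s)$ is the average price. Part (i) permits an ascending auction: as $s$ falls, users who drop out never wish to return, and those who remain keep demanding the mix $\nu$. Part (ii) says that the average rent $w'$ of the remaining users falls as the auction proceeds. For a single good this would follow from an increasing hazard rate. The lemma establishes it for every product line in every dimension.

\section{Conclusion}\label{sec:conclusion}

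With thin-tailed types and positive returns to reach, complete knowledge of every user is worth no more than a bounded increase in market size. We have found the exact bound, and it does not depend on the number of private dimensions or on how users rank acceptable options. With payments and log-concave types, the corresponding bound is the one for identical objects.

Several questions remain. Our algorithms use the type distributions to compute the plan, and they are optimal only in the worst-case sense. We have not settled the case of equality in \eqref{eq:frontier}. The converse in Theorem~\ref{thm:main} concerns algorithms that are incentive compatible for each realization of the platform's randomization, a class that includes those of CLP. A platform that knew users' attitudes toward risk might do better by offering menus of lotteries. Finally, one could look for the exact frontier within narrower classes of preferences.

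\section*{Appendix: Proofs}

We use four published results.
\begin{itemize}
\item \emph{Pr\'ekopa (1971).} If $G$ has a log-concave density, $\gamma\in(0,1)$, and Borel sets satisfy $C\supseteq\gamma A+(1-\gamma)B$, then $G(C)\ge G(A)^\gamma G(B)^{1-\gamma}$. In particular, a log-concave density on the line has a nondecreasing hazard rate.
\item \emph{Gaussian isoperimetry (Borell, 1975).} Let $\Phi$ be the standard normal distribution function. If a set has standard Gaussian measure $s$, its $\delta$-neighborhood has measure at least $\Phi(\Phi^{-1}(s)+\delta)$.
\item \emph{McCann (1995).} If $G$ and $\nu$ are probability measures on $\R^m$ and $G$ has a density, there is a convex function whose gradient exists $G$-almost everywhere and maps $G$ to $\nu$.
\item \emph{Myerson (1981).} With independent scalar private values, the expected revenue of a Bayesian incentive compatible and interim individually rational mechanism is at most its expected virtual surplus.
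\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
(i) Thin tails give $\psi_\lambda(s)\ge s^{1/\lambda}$, and integration gives the bound on $M$.

For independent coordinates we follow Block and Savits (1976). Put $\gamma=1/\lambda$ and $\|Z\|_\gamma=(\E Z^\gamma)^{1/\gamma}$. We claim that
\begin{equation}\label{eq:ifra}
\E\,h(t)\le\|h(\lambda t)\|_\gamma
\end{equation}
for every bounded, nonnegative, nondecreasing Borel function $h$. Taking $h=\mathbf 1_B$ then gives thin tails.

In one dimension, \eqref{eq:ifra} holds for indicators of upper intervals. This is immediate for a constant type. Otherwise it holds because the survival function is log-concave and equals one at zero. Since $\gamma<1$, the functional $\|\cdot\|_\gamma$ is superadditive on nonnegative variables. Hence \eqref{eq:ifra} extends to positive combinations of such indicators, and by monotone convergence to all $h$. If $t_1$ and $t_2$ are independent vectors that each satisfy \eqref{eq:ifra}, then
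\[
\E_{t_1}\E_{t_2}h(t_1,t_2)\le\E_{t_1}\big(\E_{t_2}h(t_1,\lambda t_2)^\gamma\big)^{1/\gamma}
\le\big(\E_{t_1}\E_{t_2}h(\lambda t_1,\lambda t_2)^\gamma\big)^{1/\gamma}.
\]
Induction proves the claim.

For a log-concave density on $\R^m_+$, every upper set satisfies $B/\lambda\supseteq\gamma B+(1-\gamma)\R^m_+$, and Pr\'ekopa's inequality applies. Finally, if $H$ is nondecreasing and homogeneous of degree one, then $H^{-1}(B)$ is upper and $H^{-1}(B/\lambda)=H^{-1}(B)/\lambda$. So $H$ preserves thin tails.

(ii) Write $G=\sum_cp_cG_c$ and let $G(B)=s>0$. Each component has $G_c(B)\le\min\{1,s/p\}$. Therefore
\[
G(B/\lambda)\ge\sum_cp_cG_c(B)^{\gamma}\ge s\,\min\{1,s/p\}^{\gamma-1}.
\]
The right side increases in $s$, so it bounds $\psi_\lambda(s)$ from below. Its reciprocal has integral $1/(1-\gamma)$ over $(0,p)$ and $\ln(1/p)$ over $(p,1)$.

(iii) Write the vector of logarithms as $b+Az$, where $z$ is standard Gaussian and each row of $A$ has norm at most $\sigma$. Put $\delta=(\ln\lambda)/\sigma$. If $|z-z'|\le\delta$, then $\lambda t(z')\ge t(z)$. Thus $\{z:t(z)\in B/\lambda\}$ contains the $\delta$-neighborhood of $\{z:t(z)\in B\}$. Gaussian isoperimetry gives
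\[
M(G,\lambda)\le\int_{\R}\frac{\Phi'(x)}{\Phi(x+\delta)}\dd x .
\]
This is finite because the integrand is $O(|x|e^{\delta x})$ as $x\to-\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:seats}]
Put $\gamma=\lambda/\lambda'>1$ and $\psi=\psi_{\lambda'}$. Partition each coordinate axis into $\{0\}$ and the intervals $(\gamma^{n-1},\gamma^n]$, $n\in\mathbb Z$. Products of these sets form countably many cells. Any two types $t',t''$ in the same cell satisfy $\gamma t'\ge t''$. Let $\pi_C\le G(C)$ be the $\pi$-mass of pairs with type in cell $C$. When $\pi_C>0$, let $\nu_C$ be the conditional distribution of their options.

\emph{Batches.} Write
\[
\pi_C=\sum_{b\ge1}\frac{n_{bC}}{m_b},\qquad s_b\equiv\sum_C\frac{n_{bC}}{m_b}\le 1,
\]
where, for each $b$, $m_b$ is a positive integer and the $n_{bC}$ are nonnegative integers, only finitely many of them nonzero. Each batch can be chosen to leave an arbitrarily small total remainder. Since $1/\psi$ is integrable, we can arrange that
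\begin{equation}\label{eq:batches}
\sum_{b\ge1}\int_0^{s_b}\frac{\dd s}{\psi(s)}\le M(G,\lambda')+\sum_{b\ge2}\int_0^{s_b}\frac{\dd s}{\psi(s)}<N .
\end{equation}

\emph{Filling one batch.} For each cell $C$, create $n_{bC}$ seats and give each an option drawn independently from $\nu_C$. Almost surely, $A_o$ meets $C$ for each of these options. Users with independent types drawn from $G$ arrive one at a time. Each takes her favorite open seat among those she accepts, if there is one. Arrivals stop when all seats are taken.

Suppose $n\ge1$ seats are open. Let $B$ be the smallest upper set containing their cells. Then $G(B)$ is at least the sum of $\pi_C$ over these cells, and hence at least $n/m_b$. Take any $t\in B/\lambda'$. There are an open seat with cell $C$ and option $o$, and a type $t'\in C$, such that $\lambda't\ge t'$. For $t''\in A_o\cap C$ we get $\lambda t\ge\gamma t'\ge t''$. So $\lambda t\in A_o$, and type $t$ takes some seat. Each arrival therefore takes a seat with probability at least $\psi(n/m_b)$. As $\psi$ is nondecreasing, the expected number of arrivals is at most
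\begin{equation}\label{eq:wait}
\sum_{n=1}^{m_bs_b}\frac1{\psi(n/m_b)}\le m_b\int_0^{s_b}\frac{\dd s}{\psi(s)} .
\end{equation}
In particular, all seats are filled almost surely.

\emph{The lottery over menus.} Define a measure on finite menus by
\[
\mathsf Q(\mathcal E)\equiv\sum_b\frac1{m_b}\,\E\big[\text{number of arrivals in batch $b$ who face a menu in }\mathcal E\big].
\]
By \eqref{eq:batches} and \eqref{eq:wait}, its total mass is less than $N$. Distribute menus to users according to $\mathsf Q$, independently of their types, and give the remaining users the empty menu.

In the arrival process, each user's type is independent of the menu she faces. The measure of options chosen under $\mathsf Q$ therefore equals the sum over $b$ of $1/m_b$ times the expected counting measure of options taken in batch $b$. Every seat is taken exactly once, so this sum is
\[
\sum_b\sum_C\frac{n_{bC}}{m_b}\,\nu_C=\sum_C\pi_C\,\nu_C ,
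\]
which is the option marginal of $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:impl}]
Choose $\lambda$ with $\lambda_v<\lambda<r/\lambda_c$. For each enlarged option $o$, let $A_o$ be the set of types that accept the original option. It is upper by Assumption~\ref{as:types}, and it contains the type to which the plan assigns that option.

Consider a creator with $(r/\lambda)\theta\in A_o$, where the original contract is $(q,X)$. By hypothesis, type $(r/\lambda)\theta$ accepts $(rq,kX)$. Applying Assumption~\ref{as:types} with the factor $\lambda/r$ shows that $\theta$ accepts $(\lambda q,kX)$. Now apply Lemma~\ref{lem:seats} to $\pi_i/\alpha_i$, with options enlarged, boost $r/\lambda>\lambda_c$, and $N=L$. The $L\alpha_i$ creators in category $i$ then choose exactly the contracts of the enlargement.

A viewer with $\lambda v\in A_o$ accepts the enlarged option by Assumption~\ref{as:types}. Apply Lemma~\ref{lem:seats} to $\pi_j/\beta_j$, with options enlarged, boost $\lambda>\lambda_v$, and $N=K/k$. Multiplying all masses by $k\beta_j$, the $K\beta_j$ viewers in segment $j$ choose exactly the feeds and advertising loads of the enlargement.

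The enlargement satisfies \eqref{eq:supply} and \eqref{eq:attention}, so these choices form an implementable plan.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the guarantee.} On $[0,K]$, the function $(1-k/K)k^\eta$ strictly increases up to $k=\eta K/(1+\eta)$ and then strictly decreases. Its maximum is $K^\eta/C_\eta$. Thus the left side of \eqref{eq:kstar} exceeds one somewhere in case (i), and is below one everywhere in case (ii). In case (i), $k^*$ lies to the right of the maximizer, and \eqref{eq:kstar} forces $k^*>1$.

For $k$ slightly below $k^*$, the left side of \eqref{eq:kstar} exceeds one. We can then choose
\[
\lambda_v>\frac1{1-k/K},\qquad\lambda_c>\frac1{1-1/L},\qquad\lambda_v\lambda_c<k^\eta .
\]
By Lemma~\ref{lem:tails}(i), condition \eqref{eq:impl} holds with $r=k^\eta$. Proposition~\ref{prop:impl} implements an enlargement of any plan, with $k$ times its profit. Taking the supremum over plans and letting $k\uparrow k^*$ gives $\Pi^I(K,L)\ge k^*\Pi^C$.

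\emph{Step 2: parameters for the converse.} For $\ell\in[1,\infty]$, put
\[
\chi(\ell)\equiv\Big(1-\frac1L\Big)\Big(K\Big(1-\frac1\ell\Big)\Big)^{\eta}.
\]
For finite $\lambda\ge1$, the ratio $\chi(\lambda)/\lambda$ is the left side of \eqref{eq:kstar} at $k=K(1-1/\lambda)$. In case (i), fix a finite $\ell_0>1/(1-k^*/K)$ and set $\underline\lambda=\ell_0$. In case (ii), set $\ell_0=2$ and $\underline\lambda=1$. In both cases, $\chi(\lambda)<\lambda$ for all $\lambda\ge\underline\lambda$.

By continuity, the open intervals $(\chi(\ell),\ell)$ with $\ell\in(1,\infty]$ cover $[\underline\lambda,\infty)$. The interval for $\ell=\infty$ covers all but a compact set. So there is a finite set $\Lambda\subset(1,\infty]$ such that
\begin{equation}\label{eq:cover}
\text{every }\lambda\ge\underline\lambda\text{ satisfies }\chi(\ell)<\lambda<\ell\text{ for some }\ell\in\Lambda .
\end{equation}

\emph{Step 3: the environment.} Quality is scalar. There is one creator category, one viewer segment for each $\ell\in\Lambda$, and one further segment that tolerates advertising. Every group has mass one. Creator types $\theta$ are standard exponential. Viewer types are pairs $(v,v')$, with $v$ standard exponential and $v'=1$. Define
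\[
h_\ell(x)\equiv\Big(1-\frac1\ell\Big)e^{x/\ell},\qquad
Q(f)\equiv\sup\big\{\lambda\ge0:\ f(\{q\ge\lambda s\})\ge e^{-s}\text{ for all }s\ge0\big\},
\]
with $h_\infty\equiv1$ and $\sup\emptyset=0$. Then $\E\,h_\ell(v)=1$, $Q(f)$ is finite, and $Q(f^\lambda)=\lambda Q(f)$. Let $T(f)$ be the essential supremum of watch times in $f$. Payoffs are given by the following table and equal $-1$ when its conditions fail.
\[
\begin{array}{lll}
\text{User}&\text{Accepts if}&\text{Payoff}\\ \hline
\text{creator}&q\le\theta\,(\min_{\ell\in\Lambda}X_\ell)^\eta&e^{-q}\\
\text{segment }\ell\in\Lambda&v'Q(f)\ge1,\ \ a=0,\ \ T(f)\le h_\ell(vQ(f))&e^{-T(f)}\\
\text{advertising segment}&v'Q(f)\ge1,\ \ a\le h_{\ell_0}(vQ(f))&e^{-a}
\end{array}
\]
Assumptions~\ref{as:types} and \ref{as:reach} are immediate, and Assumption~\ref{as:tails} follows from Lemma~\ref{lem:tails}(i).

An informed platform of size $(1,1)$ can ask every creator for $q=\theta$ and show the whole library to every viewer, so that $Q(f)=1$. It sets watch time $h_\ell(v)$ in segment $\ell$, which delivers $X_\ell=1$. In the advertising segment it sets watch time one and $a=h_{\ell_0}(v)$. Everyone accepts, so $\Pi^C\ge1$.

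\emph{Step 4: a bound for every menu.} Consider a unit mass of users indexed by a standard exponential type $t$. Suppose that higher types accept whatever lower types accept, and that users minimize a nonnegative \emph{burden} among accepted options. Suppose also that almost every participant's burden is at most $Ce^t$. Then total burden is at most $C$.

To see this, fix a menu that attracts a positive mass of users, and let $t_0$ be the essential infimum of participating types. A participant above $t_0$ accepts the options chosen by participants arbitrarily close to $t_0$. Her burden is therefore at most $Ce^{t_0}$. Participants have mass at most $e^{-t_0}$, which proves the claim for one menu. Averaging proves it for any lottery over menus.

\emph{Step 5: the converse.} Take any implementable plan of size $(K,L)$. Let $\lambda=Q(\mu)$, defined by the same formula as $Q(f)$. By \eqref{eq:supply}, $Q(f)\le\lambda$ for almost every assigned feed. We claim that $\lambda<\underline\lambda$.

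Suppose not, and choose $\ell$ as in \eqref{eq:cover}. Since $\lambda<\ell$, participants in segment $\ell$ have $T(f)\le(1-1/\ell)e^v$. Step 4 gives $\int T\dd\pi_\ell\le K(1-1/\ell)$. By \eqref{eq:supply} and \eqref{eq:attention}, $X_\ell\le K(1-1/\ell)$ for $\mu$-almost every contract.

Put $\rho=(K(1-1/\ell))^\eta$. Almost every participating creator has $q\le\rho\theta$. Step 4, with burden $e^{q/\rho}$, gives $\int e^{q/\rho}\dd\mu\le L$. The definition of $Q(\mu)$ gives
\[
\int e^{q/\rho}\dd\mu\ \ge\ \int_0^\infty e^{\lambda s/\rho}e^{-s}\dd s .
\]
Hence $\lambda<\rho$ and $1/(1-\lambda/\rho)\le L$. This says $\lambda\le\chi(\ell)$, contradicting \eqref{eq:cover}.

In case (ii) we have shown that $\lambda<1$, so no viewer accepts any feasible feed. In case (i) we have shown that $\lambda<\ell_0$, so participants in the advertising segment have $a\le(1-1/\ell_0)e^v$. By Step 4,
\[
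\Pi^I(K,L)\le K(1-1/\ell_0),\qquad\text{while}\qquad\Pi^C\ge1 .
\]
As $\ell_0$ decreases to $1/(1-k^*/K)$, the first bound tends to $k^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mass}]
Suppose $\Pi^C(s,s)>0$. Take size $(s,s)$ as the base environment and apply Theorem~\ref{thm:main}(i) with $K=L>s_\eta$. This gives $\Pi^I(Ks,Ks)>0$, and hence $s^I\le s_\eta s^C$.

For $1\le K=L<s_\eta$, part (ii) gives an environment with $s^C\le1$ and $\Pi^I(K,K)=0$. Profit is nondecreasing in size, since additional users can be given the empty menu. So $s^I\ge K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:demand}]
McCann's theorem gives a convex $\phi_s$ with the required gradient. The density of $G$ is positive on $D$, so $\phi_s$ is finite there. Its gradient is bounded almost everywhere on $D$, so it is Lipschitz. The gradient vanishes on a set of positive measure, so $\phi_s$ attains its minimum, which we normalize to zero. Then $p_s(0)=0$ and $\phi_s(t)+p_s(y)\ge t\cdot y$, with equality at $y=\nabla\phi_s(t)$. Since $G$ has a finite mean, $p_s$ is $\nu$-integrable. Taking expectations gives
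\begin{equation}\label{eq:dual}
\Omega(s')\le\int\phi_s\dd G+s'P(s)\quad\text{for all }s'\in(0,1],\qquad\text{with equality at }s'=s .
\end{equation}

(i) Let $s<s'$, and abbreviate the two pairs as $(\phi,p)$ and $(\phi',p')$. The pairs $(\min\{\phi,\phi'\},\max\{p,p'\})$ and $(\max\{\phi,\phi'\},\min\{p,p'\})$ also have sums at least $t\cdot y$, and their prices vanish at $y=0$. Use the first to bound $\Omega(s)$ and the second to bound $\Omega(s')$. Adding the bounds and subtracting the equalities in \eqref{eq:dual} leaves
\[
0\le(s-s')\int(p'-p)^+\dd\nu .
\]
So $p'\le p$ holds $\nu$-almost everywhere, and also at zero. For almost every $t$, with $y=\nabla\phi(t)$,
\[
\phi(t)=t\cdot y-p(y)\le t\cdot y-p'(y)\le\phi'(t).
\]
Continuity extends this inequality to all of $D$.

(ii) A joint distribution feasible for $s$ can be made feasible for $s'$ by switching $y$ to or from zero on an event of probability $|s-s'|$. Since $y$ is bounded and $t$ is integrable, $\Omega$ is continuous, and so is $w$.

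For concavity, it suffices to treat $\nu$ with finitely many distinct nonzero atoms $y_1,\dots,y_m$, with weights $\nu_1,\dots,\nu_m$. Indeed, any $\nu$ can be brought to this form by moving each point by at most $\varepsilon$, which changes $\Omega$ by at most $\varepsilon\E|t|$.

Put $y_0=0$. For a price vector $p$ with $p_0=0$, define the disjoint demand regions
\[
A_k(p)\equiv\{t:\ t\cdot y_k-p_k>t\cdot y_l-p_l\text{ for all }l\ne k\}.
\]
Fix $s_1,s_2\in(0,1)$, and let $p^i_k=p_{s_i}(y_k)$. Ties have measure zero, so $A_k(p^i)$ agrees with $\{\nabla\phi_{s_i}=y_k\}$ up to a null set. For $k\ge1$ and $r\in(0,1)$, let $z^i_k(r)$ be the largest number such that
\[
B^i_k(r)\equiv A_k(p^i)\cap\{t\cdot y_k\ge z^i_k(r)\}
\]
has measure $rs_i\nu_k$. These numbers are the quantiles of $t\cdot y_k$ on $A_k(p^i)$, so
\[
\frac{\Omega(s_i)}{s_i}=\sum_{k=1}^m\nu_k\int_0^1z^i_k(r)\dd r .
\]

Let $\bar p=(p^1+p^2)/2$, $\bar z_k=(z^1_k+z^2_k)/2$ and $\bar s=\sqrt{s_1s_2}$. The inequalities defining $B^i_k(r)$ are jointly linear in $(t,p,z)$. Therefore
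\[
A_k(\bar p)\cap\{t\cdot y_k\ge\bar z_k(r)\}\ \supseteq\ \tfrac12B^1_k(r)+\tfrac12B^2_k(r).
\]
By Pr\'ekopa's inequality, the set on the left has measure at least $r\bar s\nu_k$. Letting $r\uparrow1$ gives $G(A_k(\bar p))\ge\bar s\nu_k$.

Assign $y_k$ to the mass $\bar s\nu_k$ of types in $A_k(\bar p)$ with the highest $t\cdot y_k$, and assign zero to all other types. This assignment is feasible for $\bar s$ because the regions are disjoint. Among the recipients of $y_k$, at least a fraction $r$ have $t\cdot y_k\ge\bar z_k(r)$. Hence
\[
\frac{\Omega(\bar s)}{\bar s}\ \ge\ \sum_k\nu_k\int_0^1\bar z_k(r)\dd r
=\frac12\left(\frac{\Omega(s_1)}{s_1}+\frac{\Omega(s_2)}{s_2}\right).
\]
So $w$ is midpoint concave, and by continuity it is concave on $[0,\infty)$.

Finally, if $w$ is differentiable at $x>0$, then $\Omega$ is differentiable at $s=e^{-x}$, and \eqref{eq:dual} forces $\Omega'(s)=P(s)$. Thus
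\begin{equation}\label{eq:rent}
w'(x)=w(x)-P(s)=\frac1s\int\phi_s\dd G\ \ge\ 0 .
\end{equation}
This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:money}]
We describe the mechanism for one group and omit its index. The groups are treated independently. Under the given rule, define
\[
Y(t)\equiv\frac1n\sum_{l=1}^n\E[y_l(o)\mid t_l=t],\qquad
\bar b(t)\equiv\frac1n\sum_{l=1}^n\E[b_l(o)\mid t_l=t],
\]
where the sums run over the group's seats. Let $\nu$ be the distribution of $Y(t)$, and apply Lemma~\ref{lem:demand}. The group's contribution to surplus is
\begin{equation}\label{eq:target}
n\,\E[t\cdot Y(t)+\bar b(t)]\ \le\ n\big(w(0)+\E\,\bar b(t)\big).
\end{equation}

\emph{Ranks.} Let $\sigma_0(t)\equiv\inf\{s\in(0,1):\phi_s(t)>0\}$, with $\inf\emptyset=1$. Since $\phi_s$ is zero wherever its gradient vanishes, $G(\phi_s>0)\le s$. By Lemma~\ref{lem:demand}(i), the distribution function $F_0$ of $\sigma_0$ satisfies $F_0(s)\le s$. Give each candidate a rank $\sigma$ drawn uniformly from $[F_0(\sigma_0-),F_0(\sigma_0)]$. Then $\sigma$ is uniform on $[0,1]$ and $\sigma\le\sigma_0$.

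If $\sigma>s$, then $\phi_s(t)=0$, and so $\nabla\phi_s(t)=0$ wherever it exists. This event has probability $1-s$. It follows that
\begin{equation}\label{eq:mix}
\text{conditional on }\sigma<s,\text{ the vector }\nabla\phi_s(t)\text{ has distribution }\nu .
\end{equation}

\emph{Mechanism.} Compute ranks from the reports. The $n$ candidates with the lowest ranks win and are seated in uniformly random order. Let $S$ be the next lowest rank. For a winner with report $t$, put $y=\nabla\phi_S(t)$. Draw a surrogate type $\tilde t$ from the conditional distribution of $G$ given $Y(\tilde t)=y$, independently across winners. The winner pays $p_S(y)+\bar b(\tilde t)$, and losers pay nothing. Finally, apply the rule to the surrogates of all groups.

The function $\phi_s(t)$ is monotone in $s$ and continuous in $t$, so this construction is measurable. By Fubini's theorem and \eqref{eq:mix}, it is almost surely well defined for every report outside a null set of types. We delete that null set from the type space.

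\emph{Outcomes.} Given $S$ and the identities of the winners, their pairs $(t,\sigma)$ are independent draws conditioned on $\sigma<S$. By \eqref{eq:mix}, the surrogates are independent draws from $G$. The outcome therefore has the same distribution as under the rule.

\emph{Incentives.} Fix a candidate of type $t$ whose rivals are truthful. Let $S'$ be the $n$th lowest rank among her rivals. She wins exactly when her rank is below $S'$, and then $S=S'$. Given $S'$, the other winners are the $n-1$ rivals ranked below $S'$, and their surrogates are independent draws from $G$. The same is true of the surrogates in other groups.

Thus, if she wins with vector $y$ and surrogate $\tilde t$, her expected gross payoff is $t\cdot y+\bar b(\tilde t)$. Her net payoff is $t\cdot y-p_{S'}(y)\le\phi_{S'}(t)$. If she loses, she obtains $0\le\phi_{S'}(t)$. A truthful report attains $\phi_{S'}(t)$ in both cases. The mechanism is therefore Bayesian incentive compatible and interim individually rational.

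\emph{Payments.} Put $Z=-\ln S$. This is the $(n+1)$st largest of $N$ independent standard exponential variables. Its mean is $\sum_{i=n+1}^N1/i\ge1$, and its density is
\[
h(x)\ \propto\ e^{-(n+1)x}(1-e^{-x})^{N-n-1}.
\]
Condition \eqref{eq:harmonic} implies $N\ge n+2$. The density is log-concave, and its hazard rate rises from $0$ to $n+1$. If $\bar H$ is the survival function, then $\bar H-h$ changes sign once, from positive to negative, at some $x_0\in(0,\infty)$.

The function $w'$ is nonnegative, nonincreasing and integrable near zero, and $h$ is bounded. So $\E\,w'(Z)$ is finite, and \eqref{eq:rent} shows that rents and payments are integrable. By Lemma~\ref{lem:demand}(ii),
\begin{align*}
\E\,P(S)-w(0)&=\E\big[w(Z)-w(0)-w'(Z)\big]
=\int_0^\infty w'(x)\big(\bar H(x)-h(x)\big)\dd x\\
&\ge w'(x_0)\int_0^\infty\big(\bar H(x)-h(x)\big)\dd x
=w'(x_0)\,(\E Z-1)\ \ge\ 0 .
\end{align*}
Expected payments equal $n(\E\,P(S)+\E\,\bar b(t))$, so they are at least the amount in \eqref{eq:target}. Summing over groups proves sufficiency.

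\emph{Necessity.} Suppose \eqref{eq:harmonic} fails for some group. Let its members value any seat at $t$, where $t-1$ is standard exponential. Let all other users have gross payoff zero. The surplus is $2n$, and individual rationality prevents the platform from collecting anything in expectation from the other groups. Virtual values in the chosen group equal $t-1$. By Myerson's bound, revenue is at most the expected sum of the $n$ largest of $N$ standard exponential variables. This equals $n\big(1+\sum_{i=n+1}^N1/i\big)<2n$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AS} Abdulkadiro\u{g}lu, A. and T. S\"onmez (1998). Random serial dictatorship and the core from random endowments in house allocation problems. \emph{Econometrica} 66, 689--701.
\bibitem{AC} Anderson, S. P. and S. Coate (2005). Market provision of broadcasting: A welfare analysis. \emph{Review of Economic Studies} 72, 947--972.
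\bibitem{BFL} Babaioff, M., Y. Feng, and Z. Luo (2026). Strengthening Bulow--Klemperer-style results for multi-unit auctions. arXiv:2602.11959.
\bibitem{BH} Bei, X. and Z. Huang (2011). Bayesian incentive compatibility via fractional assignments. \emph{Proceedings of SODA}.
\bibitem{BJ} Berbeglia, G. and G. Joret (2020). Assortment optimisation under a general discrete choice model: A tight analysis of revenue-ordered assortments. \emph{Algorithmica} 82, 681--720.
\bibitem{BCFLW} Beyhaghi, H., L. Cai, Y. Feng, Y. Li, and S. M. Weinberg (2025). Competition complexity in multi-item auctions: Beyond VCG and regularity. \emph{Proceedings of EC}.
\bibitem{BW} Beyhaghi, H. and S. M. Weinberg (2019). Optimal (and benchmark-optimal) competition complexity for additive buyers over independent items. \emph{Proceedings of STOC}.
\bibitem{BS76} Block, H. W. and T. H. Savits (1976). The IFRA closure problem. \emph{Annals of Probability} 4, 1030--1032.
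\bibitem{BS80} Block, H. W. and T. H. Savits (1980). Multivariate increasing failure rate average distributions. \emph{Annals of Probability} 8, 793--801.
\bibitem{Bo} Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Inventiones Mathematicae} 30, 207--216.
\bibitem{BK} Bulow, J. and P. Klemperer (1996). Auctions versus negotiations. \emph{American Economic Review} 86, 180--194.
\bibitem{CN} Caplin, A. and B. Nalebuff (1991). Aggregation and imperfect competition: On the existence of equilibrium. \emph{Econometrica} 59, 25--59.
\bibitem{Ca} Caragiannis, I., A. Filos-Ratsikas, S. K. S. Frederiksen, K. A. Hansen, and Z. Tan (2016). Truthful facility assignment with resource augmentation: An exact analysis of serial dictatorship. \emph{Proceedings of WINE}.
\bibitem{CLP} Chen, Y., F. Li, and M. Preuss (2026). Algorithmic attention and content creation on social media platforms. arXiv:2609.15573.
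\bibitem{Ed} Eden, A., M. Feldman, O. Friedler, I. Talgam-Cohen, and S. M. Weinberg (2017). The competition complexity of auctions: A Bulow--Klemperer result for multi-dimensional bidders. \emph{Proceedings of EC}.
\bibitem{GB} Gallego, G. and G. Berbeglia (2021). The limits of personalization in assortment optimization. arXiv:2109.14861.
\bibitem{GP} Gomes, R. and A. Pavan (2016). Many-to-many matching and price discrimination. \emph{Theoretical Economics} 11, 1005--1052.
\bibitem{HKM} Hartline, J. D., R. Kleinberg, and A. Malekian (2011). Bayesian incentive compatibility via matchings. \emph{Proceedings of SODA}.
\bibitem{Hu} Huang, Y. (2026). A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973.
\bibitem{IJK} Ichihashi, S., D.-S. Jeon, and B.-C. Kim (2026). Mechanism design for ad-supported platforms. arXiv:2609.12870.
\bibitem{Mc} McCann, R. J. (1995). Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Mathematical Journal} 80, 309--323.
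\bibitem{My} Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\bibitem{Pr} Pr\'ekopa, A. (1971). Logarithmic concave measures with application to stochastic programming. \emph{Acta Scientiarum Mathematicarum} 32, 301--316.
\bibitem{Sa} Savits, T. H. (1985). A multivariate IFR class. \emph{Journal of Applied Probability} 22, 197--204.
\end{thebibliography}

\end{document}
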